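\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\Enn{\mathbb{N}}
\def\Zee{\mathbb{Z}}
\DeclareMathOperator{\mom}{mom}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\sgn}{sgn}

\title{Subword Complexity of Automatic Sequences,\\ Up to a Linear Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We characterize the subword complexity functions of $k$-automatic sequences,
up to the addition of a linear term $An$. Go\v{c}, Schaeffer, and Shallit
proved that these functions are $k$-synchronized. We show that each of them
has a piecewise affine closed formula, with breakpoints in finitely many
sequences $aK^j+b$, where $K$ is a power of $k$, and with coefficients
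satisfying two linear relations. Conversely, if $f$ has such a formula, then
for every sufficiently large $A$ there is a uniformly recurrent $k$-automatic
sequence with exactly $f(n)+An$ factors of length $n$, for all $n\ge0$.
As an application, we describe the possible asymptotic shapes of the
complexity. We also give a version for binary sequences, and show that the
linear term cannot be omitted.
\end{abstract}

\section{Introduction}

Fix an integer $k\ge2$, and write $(n)_k$ for the base-$k$ expansion of $n$.
An infinite word ${\bf x}={\bf x}[0]{\bf x}[1]\cdots$ over a finite alphabet
is {\it $k$-automatic\/} if a finite automaton with output computes
${\bf x}[n]$ from $(n)_k$. It is {\it uniformly recurrent\/} if each of its
factors recurs with bounded gaps. Its {\it subword complexity\/}
$\rho_{\bf x}(n)$ is the number of its factors of length $n$.
A function $f:\Enn\to\Enn$ is {\it $k$-synchronized\/} \cite{CM} if a finite
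automaton, reading the expansions of $n$ and $m$ in parallel and padded with
leading zeroes, can decide whether $m=f(n)$. We use the notation
$$t_+=\max(t,0),\qquad \Delta^2f(n)=f(n+1)-2f(n)+f(n-1).$$

Go\v{c}, Schaeffer, and Shallit \cite{GSS} proved that $\rho_{\bf x}$ is
$k$-synchronized whenever $\bf x$ is $k$-automatic. Their theorem strengthens
both Cobham's bound $\rho_{\bf x}(n)=O(n)$ \cite{Cobham} and the
$k$-regularity of $\rho_{\bf x}$ \cite{CD,CRS}. It leaves open which
synchronized functions actually occur.

Call $f:\Enn\to\Zee$ {\it $k$-admissible\/} if, for all $n\ge0$,
\begin{equation}
f(n)=1+\alpha n+\sum_{i=1}^r\varepsilon_i\sum_{j\ge0}(n-a_iK^j-b_i)_+ ,
\label{form}
\end{equation}
where $K>1$ is a power of $k$, the numbers $\alpha,\varepsilon_i$ are
integers, the numbers $a_i>0$ and $b_i$ are rational, every $a_iK^j+b_i$ is
a positive integer, and
\begin{equation}
\sum_i\varepsilon_i=0,\qquad \sum_i\varepsilon_ib_i=0.
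\label{rel}
\end{equation}
By splitting $j$ into residue classes, we may replace $K$ by any of its
powers. Single terms $(n-a)_+$, for integers $a\ge1$, are also allowed, since
\begin{equation}
(n-a)_+=\sum_{j\ge0}(n-aK^j)_+-\sum_{j\ge0}(n-aK\cdot K^j)_+ .
\label{single}
\end{equation}
Our main result is the following.

\begin{theorem}
Let $f:\Enn\to\Zee$ satisfy $f(0)=1$. The following are equivalent.
\begin{itemize}
\item[(a)] For some integer $A$, the function $f(n)+An$ is the subword
complexity of a $k$-automatic sequence.
\item[(b)] For some integer $A$, the function $f(n)+An$ is $k$-synchronized,
and $\sum_{n=1}^N|\Delta^2f(n)|=O(\log N)$.
\item[(c)] The function $f$ is $k$-admissible.
\item[(d)] For every sufficiently large integer $A$, there is a uniformly
recurrent $k$-automatic sequence $\bf x$ with $\rho_{\bf x}(n)=f(n)+An$ for
all $n\ge0$.
\end{itemize}
\label{main}
\end{theorem}

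In particular, the theorem determines exactly which sequences are of the form
$\Delta^2\rho_{\bf x}$ with $\bf x$ being $k$-automatic. The implication
(d) $\Rightarrow$ (a) is trivial. We prove
(a) $\Rightarrow$ (b) $\Rightarrow$ (c) in Section~\ref{sec-formula}.
Most of the work lies in (c) $\Rightarrow$ (d), which occupies
Sections~\ref{sec-walks}--\ref{sec-real}.

Besides the theorem of \cite{GSS}, we use the following known facts:
\begin{itemize}
\item a relation that is first-order definable from addition and from
relations recognized by automata in base $k$ is itself recognized by such an
automaton \cite{BHMV};
\item a $k$-synchronized function is $O(n)$ \cite[Prop.~2.5]{CM};
\item if $\rho_{\bf x}(n)=O(n)$, then $\rho_{\bf x}(n+1)-\rho_{\bf x}(n)$ is
bounded \cite{Cas96};
\item a sequence is $k^m$-automatic, for $m\ge1$, if and only if it is
$k$-automatic \cite{BHMV}.
\end{itemize}

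\section{A closed formula}
\label{sec-formula}

For fixed points of uniform morphisms satisfying suitable recognizability
hypotheses, explicit descriptions of the complexity go back to Moss\'e
\cite{Mosse} and Frid \cite{Frid98,Frid99}. Cassaigne \cite{Cas97} expressed
$\Delta^2\rho_{\bf x}$ in terms of bispecial factors, and used this to realize
some functions as complexities and to exclude others. Klouda \cite{Klouda}
described the bispecial factors of circular non-pushy D0L languages.
The argument of this section needs no hypothesis on a generating morphism.

\begin{example}
The known formula \cite{Brlek} for the Thue-Morse sequence
${\bf t}=01101001\cdots$ can be written
$$\rho_{\bf t}(n)=1+n+(n-1)_+
+2\sum_{j\ge0}(n-2\cdot2^j-1)_+-2\sum_{j\ge0}(n-3\cdot2^j-1)_+ .$$
So $\rho_{\bf t}$ is $2$-admissible. On the other hand, $1+{\bf t}[n]$ is
$2$-synchronized, but violates the bound in Theorem~\ref{main}(b).
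\end{example}

We first bound the changes of slope between $n$ and $2n$. The double counting
in the proof is adapted from the bound of Kempa and Kociumaka
\cite[\S3]{KK} on irreducible LCP values of a finite word.

\begin{theorem}
Let $\bf x$ be an infinite word, and let $C\ge1$ satisfy
$\rho_{\bf x}(m+1)-\rho_{\bf x}(m)\le C$ for all $m\ge0$. Then for $n\ge1$ the
sum $\sum_{n<m\le2n}|\Delta^2\rho_{\bf x}(m)|$ is bounded by a constant
depending only on $C$.
\label{var}
\end{theorem}

\begin{proof}
At most $C+1$ letters occur in $\bf x$. For a set $S$ of at least two letters,
let $F_S$ be the set of words $u$ such that $ua$ is a factor for every $a\in S$.
This set is closed under taking suffixes. Let $r_S(m)\le C$ count its words of
length $m$. Since $\sum_{i\ge2}(-1)^i\binom di=d-1$ for $d\ge1$, we have
$$\rho_{\bf x}(m+1)-\rho_{\bf x}(m)=\sum_S(-1)^{|S|}r_S(m).$$
So it suffices to bound the variation of each $r_S$.

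Call $u\in F_S$ {\it maximal\/} if it is not a proper suffix of a word of $F_S$,
and let $t(m)$ count the maximal words of length $m$. Then
$r_S(m+1)-r_S(m)\ge-t(m)$, and so
$$\sum_{n\le m<2n}|r_S(m+1)-r_S(m)|\le C+2\sum_{n\le m<2n}t(m).$$
Fix one of the at most $C$ words $z\in F_S$ of length $n$. Let $U$ be the set
of maximal words of length less than $2n$ ending in $z$. It remains to
bound $|U|$.

There is $a\in S$ such that $za$ has no period $\le n/2$. Indeed, if $za$ and
$zb$ have periods $p,q\le n/2$, then $a=z[n-p]=z[n-p-q]=z[n-q]=b$.
For this $a$, a word of length $3n$ contains at most four occurrences of $za$.
No word of $U$ is a suffix of another, so a word of length $3n$ also contains
at most four occurrences of words of $Ua$.

Hence all but at most four words of $Ua$ have an occurrence ending beyond the
prefix of length $3n$. Such an occurrence lies in $n$ windows of length $3n$,
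at $n$ different offsets. Counting the factors of length $3n$ with a
distinguished occurrence of a word of $Ua$ gives
$$n(|U|-4)\le4\rho_{\bf x}(3n)\le16Cn.$$
Thus $|U|\le16C+4$.
\end{proof}

The next lemma is known \cite{Shallit}; we recall the short proof.

\begin{lemma}
A $k$-synchronized function $g$ with $g(n)=o(n)$ is bounded.
\label{small}
\end{lemma}

\begin{proof}
Let $m$ be a value of $g$, and let $n$ be least with $g(n)=m$. The number of
zeroes padding $(m)_k$ to the length of $(n)_k$ is bounded, since otherwise we
could delete a cycle of the automaton and decrease $n$. So $n=O(m+1)$.
As $g(n)=o(n)$, there are only finitely many such $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main},
(a) $\Rightarrow$ (b) $\Rightarrow$ (c)]
Assume (a). Then $f(n)+An$ is $k$-synchronized by \cite{GSS}. Its first
difference is bounded by \cite{Cas96}, and summing Theorem~\ref{var} over
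$n=1,2,4,\ldots$ gives (b).

Now assume (b). The function $|f(n+1)-f(n)|$ is $k$-synchronized and
$O(\log n)$, and hence bounded. So $\Delta^2f$ takes finitely many values.
For each value $\varepsilon\ne0$, the language
$\{(n)_k:\Delta^2f(n)=\varepsilon\}$ is regular, and has $O(L)$ words of
length at most $L$. No accepting path in its deterministic automaton can meet
two different simple cycles from which a final state is reachable, as this
would give $\Omega(L^2)$ such words. The language is therefore a finite
disjoint union of single words and sets $uv^*w$; see \cite{SYZS}.

After splitting these sets further, we may assume that all the words $v$ have
the same positive length. Put $K=k^{|v|}$. The word $uv^jw$ represents
$aK^j+b$, for some rationals $a>0$ and $b$. Since
$$f(n)=1+(f(1)-1)n+\sum_{m\ge1}\Delta^2f(m)\,(n-m)_+ ,$$
we obtain (\ref{form}), using (\ref{single}) for the single words.

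It remains to prove (\ref{rel}). By (\ref{form}), the bounded quantity
$f(n+1)-f(n)$ equals $(\sum_i\varepsilon_i)\log_Kn+O(1)$.
So $\sum_i\varepsilon_i=0$. Next, if $m_j=aK^j+b$, then
$m_{j+1}=Km_j-(K-1)b$. Pairing the term $j+1$ of the first sum below with the
term $j$ of the second, we get
$$\sum_{j\ge0}(Kn-m_j)_+-K\sum_{j\ge0}(n-m_j)_+=Kn+(K-1)b\log_Kn+O(1).$$
Hence $f(Kn)-Kf(n)=(K-1)(\sum_i\varepsilon_ib_i)\log_Kn+O(1)$. The absolute
value of the left side is $k$-synchronized, so Lemma~\ref{small} gives
$\sum_i\varepsilon_ib_i=0$.
\end{proof}

\section{Closed walks}
\label{sec-walks}

Our constructions concatenate blocks of prescribed lengths. Each block will
raise the slope of the complexity at its own length, and each pair of adjacent
blocks will lower it at the sum of their lengths. In this section we show that
such contributions can be made to cancel, leaving any admissible remainder.

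Fix a power $K\ge4$ of $k$. A {\it weight\/} is a pair of integers $v=(\ell,p)$
with $\ell\ge1$ and $|p|\le\ell$. We call $\ell=\ell(v)$ its {\it length\/} and
$p=p(v)$ its {\it charge}. The linear map $T(\ell,p)=(K\ell+p,p)$ sends
weights to weights, and
$$\ell(T^jv)=\Big(\ell+\frac p{K-1}\Big)K^j-\frac p{K-1}\ \ge\ (K-1)^j.$$

We work with finite formal sums $D=\sum_vD_v[v]$ of weights with integer
coefficients, on which $T$ acts by $T[v]=[Tv]$. We write $D\ge0$ if all the
coefficients are nonnegative. Define
$$\deg D=\sum_vD_v,\qquad \mom D=(\ell(D),p(D))=\sum_vD_v\,v\in\Zee^2,$$
$$R_D(n)=\sum_vD_v\sum_{j\ge0}\big(n-\ell(T^jv)\big)_+ .$$
We call $\mom D$ the {\it moment\/} of $D$, and say that $D$ is
{\it balanced\/} if $\deg D=p(D)=0$. For every formal sum $\mu$, the sum
$(1-T)\mu$ is balanced, and
\begin{equation}
R_{(1-T)\mu}(n)=\sum_v\mu_v\,(n-\ell(v))_+ .
\label{tele}
\end{equation}

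Every $k$-admissible function can be written, for a suitable $K\ge4$, as
\begin{equation}
f(n)=1+\alpha n+R_D(n),\qquad D\text{ balanced}.
\label{fD}
\end{equation}
To see this, note that $v=(a_iK^{j_0}+b_i,\,-(K-1)b_i)$ is a weight for large
$j_0$, and that $\ell(T^jv)=a_iK^{j_0+j}+b_i$. The terms with $j<j_0$ are
supplied by (\ref{tele}), and $D$ is balanced by (\ref{rel}).

A {\it walk\/} is a finite sequence of weights $\omega=(v_0,\ldots,v_q)$. Put
\begin{equation}
\partial\omega=\sum_{t=1}^q\big([v_t]-[v_{t-1}+v_t]\big),
\qquad\text{so that}\qquad \mom\partial\omega=-(v_0+\cdots+v_{q-1}).
\label{bd}
\end{equation}
The {\it heights\/} of $\omega$ are the partial sums of its charges.
The weights $h=(1,0)$ and $s_\pm=(1,\pm1)$ are called {\it units}.
A walk is {\it closed\/} if it begins and ends with $h$. Closed walks can be
joined at their common endpoint, and $\partial$ is additive under this
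operation.

Fix an integer $g\ge38$, and put
$$V=\{v:\ell(v)+|p(v)|\le K^g\},\qquad h^*=T^gh=(K^g,0),\qquad
V^\circ=V\setminus\{h^*\}.$$
Every finite set of weights lies in $V$ once $g$ is large. For a weight $v$,
let $\bar v$ be the unit $(1,-\sgn p(v))$. If $v\in V^\circ$, then
$v+\bar v\in V$, and repeating this step eventually leads to $h^*$.

\begin{lemma}
Let $D$ be a formal sum of degree $0$ supported on $V$. There is a closed walk
$\omega$, whose set of terms is $V^\circ$, such that
$\partial\omega=D+(1-T)\mu$ with $\mu\ge0$. If $D=0$, we can arrange
$p(\mu)>0$, and we can also arrange $p(\mu)<0$.
\label{walk}
\end{lemma}

\begin{proof}
Consider the pairs $(v,s)$ such that $v\in V^\circ$, $s$ is a unit, and
$v+s\in V$. Put
$$X_{v,s}=[v]+[s]-2[v+s].$$
Given positive integers $n_{v,s}$, draw $n_{v,s}$ arcs from $v$ to $s$ and
equally many from $s$ to $v$. The resulting graph on $V^\circ$ is connected,
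since $v$ is joined to $\bar v$, and $s_\pm$ to $h$. An Eulerian circuit is a
closed walk with $\partial\omega=\sum n_{v,s}X_{v,s}$. So it suffices to find
suitable positive coefficients.

We begin with $D=0$. Choose $(i_+,i_-)=(37,1)$ or $(1,37)$, and put
$s_\pm^*=T^{i_\pm}s_\pm\in V$. Define a Markov chain on $V$ as follows.
\begin{itemize}
\item From a unit $s$, move to $s^*$.
\item From any other $w$, choose uniformly a unit $s$ such that $w-s$ is a
weight, and move to $s$ or to $w-s$ with equal probability.
\end{itemize}
In the second case $s=(1,\sgn p(w))$ is always available, and $w-s\in V^\circ$.
Every state leads to a unit, each $s_\pm$ leads through $s_\pm^*$ to $h$, and
$h$ leads to $h^*$. Reversing the steps $v\mapsto v+\bar v$, we see that $h^*$
leads to every state. So the chain is irreducible, and has a positive rational
stationary distribution $\nu$. Stationarity says that
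\begin{equation}
\sum_{v,s}n_{v,s}X_{v,s}=\sum_{s\text{ a unit}}\nu(s)\big([s]-[s^*]\big),
\label{null}
\end{equation}
where $n_{v,s}>0$ is $\nu(v+s)$ divided by twice the number of units available
at $v+s$. Since $[s]-[T^is]=(1-T)\sum_{j<i}[T^js]$, the right side is
$(1-T)\mu$, where $\mu\ge0$ and
$$p(\mu)=i_+\nu(s_+)-i_-\nu(s_-).$$
The transitions $h\to h^*\to s_\pm$ and $s_\pm\to s_\pm^*\to h$ show that
$\nu(s_\pm)\ge\nu(h)/6$ and $\nu(h)\ge\nu(s_\pm)/6$. So
$1/36\le\nu(s_+)/\nu(s_-)\le36$, and the two choices of $(i_+,i_-)$ give the
two signs of $p(\mu)$. Clearing denominators settles the case $D=0$.

Next we claim that the $X_{v,s}$ and $[h]-[h^*]$ generate the group of all
sums of degree $0$ supported on $V$. Let $\phi(v)$ be the class of $[v]-[h]$
in the quotient group. Then $\phi(h)=\phi(h^*)=0$ and
$\phi(v)+\phi(s)=2\phi(v+s)$. Descending induction on $\ell$ gives
$\phi(\ell,0)=0$. The relations
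$$\phi(s_+)+\phi(s_-)=0,\qquad \phi(2,1)+\phi(s_-)=0,\qquad
\phi(s_+)=2\phi(2,1)$$
now force $\phi(s_\pm)=0$. Hence $\phi(v)=2\phi(v+\bar v)$ on $V^\circ$, and
another descending induction gives $\phi=0$. This proves the claim.

Thus some integer combination of the $X_{v,s}$ equals
$D+n(1-T)\sum_{j<g}[T^jh]$, for an integer $n$. Adding a large integral
multiple of (\ref{null}), with denominators cleared, makes the coefficients of
all the $X_{v,s}$ positive and makes $\mu$ nonnegative.
\end{proof}

We will also need to control the heights of the walk and the moment of $\mu$.

\begin{lemma}
There are integers $Y,\gamma\ge1$, depending only on $K$ and $g$, such that
each of the following can be achieved by a closed walk $\omega$ in $V^\circ$
with total charge $0$ and heights in $[-Y,Y]$.
\begin{itemize}
\item[(a)] Given a balanced $D$ supported on $V$, we have
$\partial\omega=D+(1-T)\mu$ with $\mu\ge0$.
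\item[(b)] Given integers $L,P$ with $L\ge\gamma(|P|+1)$, we have
$\partial\omega=(1-T)\mu$ with
$$\mu\ge0,\qquad \mom\mu=(L,P),\qquad
\sum_{v\ne h}\mu_v\,\ell(v)\le\gamma(|P|+1).$$
\end{itemize}
\label{control}
\end{lemma}

\begin{proof}
By (\ref{bd}), a closed walk with $\partial\omega$ balanced has total charge
$0$. We obtain all the required walks by joining copies of finitely many such
walks, which gives the bound $Y$.

(a) The balanced sums supported on $V$ form a finitely generated group.
Apply Lemma~\ref{walk} to each generator and to its negative.

(b) Let $G\subseteq\Zee^2$ consist of the moments of those $\mu\ge0$ for which
$(1-T)\mu=\partial\omega$ for some closed walk $\omega$ in $V^\circ$.
It is closed under addition. Put $z=2^{K-1}$. Joining $2^{i-1}$ copies of
$(h,ih,h)$ for $1\le i<K$ gives a walk $\omega_0$ with
$$\partial\omega_0=\sum_{i=1}^{K-1}2^{i-1}\big([ih]+[h]-2[(i+1)h]\big)
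=(1-T)(z[h]).$$

The set $G$ generates $\Zee^2$ as a group. Indeed, for $u\in\{h,s_+\}$,
Lemma~\ref{walk} gives a walk with $\partial\omega=[2u]-[Tu]+(1-T)\mu$
that visits both $u$ and $Tu$. Repeating a term $u$ changes $\partial\omega$
into $(1-T)([u]+\mu)$. Repeating a term $Tu$ instead changes it into
$(1-T)([2u]+\mu)$. So two elements of $G$ differ by $u$.

By Lemma~\ref{walk}, the image of $G$ in $(\Zee/z\Zee)\times\Zee$ has elements
with second coordinates of both signs. A subsemigroup with this property is a
subgroup, so the image is the whole group. Fix walks with images $(1,0)$,
$(0,1)$, and $(0,-1)$. Fewer than $z$ copies of the first and $|P|$ copies of
one of the others give a moment $(L',P)$ with $L'\equiv L\pmod z$ and
$L'\le\gamma(|P|+1)$, for a suitable $\gamma$. Now append $(L-L')/z$ copies
of $\omega_0$.
\end{proof}

\section{Marked morphisms}
\label{sec-morph}

A morphism is {\it marked\/} if the images of distinct letters have distinct
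first letters and distinct last letters. The factors of its fixed points can be
counted through their interpretations, as in Frid \cite{Frid99}. Here we carry
this out for a family of nonuniform marked morphisms suited to
Section~\ref{sec-walks}.

Let $\mathcal B$ be a finite alphabet. Suppose each $c\in\mathcal B$ has a
weight $v_c$, an integer {\it height\/} $\eta_c$, an integer {\it delay\/}
$e_c\ge1$, and a word $W_c=c\,c_1\cdots c_q\,c$ over $\mathcal B$, where
$q\ge2$ may depend on $c$. We assume the following.
\begin{itemize}
\item[(i)] No two-letter word occurs more than once in the entire family $(W_c)$.
\item[(ii)] The weights of the letters of $W_c$ add up to $T^{e_c}v_c$.
\item[(iii)] If $ab$ occurs in some $W_c$, then $\eta_b=\eta_a+p(v_a)$.
\item[(iv)] The graph with an arc from $c$ to each letter of $W_c$ is strongly
connected, and the delays have greatest common divisor $1$.
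\end{itemize}
Define
\begin{equation}
E_c=\sum_{t=1}^q[v_{c_t}]-\sum_{t=1}^{q-1}[v_{c_t}+v_{c_{t+1}}]
-[v_{c_q}+v_c+v_{c_1}].
\label{Ec}
\end{equation}
Then $\deg E_c=0$, and $\mom E_c$ is $v_c$ minus the total weight of $W_c$.
So (ii) is equivalent to
\begin{equation}
\mom E_c=v_c-T^{e_c}v_c.
\label{momE}
\end{equation}
Finally, put
$$\beta_c=\sum_{0\le i<e_c}\ell(T^iv_c),\qquad
\alpha_c=\sum_{ab\text{ in }W_c}\lcm(e_a,e_b)-e_c,$$
the second sum being over the two-letter factors of $W_c$. The first and last
of these factors each contribute at least $e_c$, so $\alpha_c>0$.

Let $\mathcal A=\{(c,i):c\in\mathcal B,\ 0\le i<e_c\}$, and identify $c$ with
$(c,0)$. Give $a=(c,i)$ the weight $v_a=T^iv_c$ and the height $\eta_a=\eta_c$.
Define a morphism by
$$\sigma(c,i)=(c,i+1)\quad(i<e_c-1),\qquad \sigma(c,e_c-1)=W_c.$$
The word $\sigma(a)$ has total weight $Tv_a$. It begins and ends with
$\pi(a)$, where $\pi$ is the permutation $(c,i)\mapsto(c,i+1\bmod e_c)$.
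By (iv), $\sigma$ is primitive. Choose $c\in\mathcal B$, and let $\bf y$ be the
fixed point of $\sigma^{e_c}$ beginning with $c$. Let $\tau$ replace each
$a\in\mathcal A$ by a word of $\ell(v_a)$ new letters, all these letters being
distinct, and put ${\bf x}=\tau({\bf y})$. This word is uniformly recurrent.

The next lemma is in the spirit of the automaticity criteria of Dekking
\cite{Dekking} and of Krawczyk and M\"ullner \cite{KM}.

\begin{lemma}
The word $\bf x$ is $k$-automatic.
\end{lemma}

\begin{proof}
Let $e$ be the delay of ${\bf y}[0]$, and put $Q=K^e$. Suppose
$\tau({\bf y}[i])$ starts at position $X_i$ of $\bf x$. Since $\pi$ preserves
heights and charges, (iii) holds for all two-letter factors of $\bf y$. So the
prefix ${\bf y}[0..i-1]$ has total weight
$(X_i,\eta_{{\bf y}[i]}-\eta_{{\bf y}[0]})$. Applying $T^e$, we see that in the
factorization ${\bf x}=\tau\sigma^e({\bf y})$, the word $\tau\sigma^e({\bf y}[i])$
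starts at $QX_i+\delta({\bf y}[i])$, for some function
$\delta:\mathcal A\to\Zee$.

Let $r=\max|\delta|$, and let $z_n={\bf x}[n-r..n+r]$, with blanks at negative
positions. The word $z_n$ determines ${\bf y}[i]$ and $X_i-n$ for every block
$\tau({\bf y}[i])$ meeting this window. The corresponding words
$\tau\sigma^e({\bf y}[i])$ cover all nonnegative positions from $Q(n-r)+r$ to
$Q(n+r+1)-r-1$, and hence those from $Qn-r$ to $Qn+Q-1+r$. So $z_n$ and $d$
determine $z_{Qn+d}$, for $0\le d<Q$. The words $z_n$ are thus the states of a
base-$Q$ automaton computing $\bf x$.
\end{proof}

\begin{theorem}
For all $n\ge0$ we have
$\displaystyle\rho_{\bf x}(n+1)=\sum_{c\in\mathcal B}
\big(\beta_c+\alpha_cn+R_{E_c}(n)\big)$.
\label{count}
\end{theorem}

\begin{proof}
Let $\mathcal L$ be the set of nonempty factors of $\bf y$. By primitivity,
these are the nonempty factors of the words $\sigma^j(a)$. By induction on $j$,
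the set $\mathcal L_2$ of two-letter factors consists of the words
$\pi^j(a)\pi^j(b)$, where $ab$ occurs in some $W_c$. The orbit of such a word
$ab$ has $\lcm(e_a,e_b)$ elements, of which only $ab$ is a word over
$\mathcal B$. Hence $|\mathcal L_2|-|\mathcal A|=\sum_c\alpha_c$.

An {\it interpretation\/} of $w\in\mathcal L$ is a word $w'\in\mathcal L$,
together with an occurrence of $w$ in $\sigma(w')$ that meets the images of the
first and last letters of $w'$. The boundaries between images of letters cut
$w$ into pieces. Let $i(w)\ge1$ be the number of interpretations.

Since $\sigma$ is marked, two interpretations coincide as soon as they put one
letter of $w$ at the same place in the same image. This happens if $w$ has a
letter outside $\mathcal B$, or if the interpretations share a cut. By (i), it
also happens if two adjacent letters are separated in neither interpretation.
So if $w$ has two different interpretations, then $w\in\mathcal B^*$, and each
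gap between adjacent letters is a cut in exactly one of them. The words $W_c$
have length at least $4$, so $|w|\le3$. There are three cases.
\begin{itemize}
\item A letter of $\mathcal B$ has one interpretation for each of its
occurrences in the family $(W_c)$.
\item A two-letter factor of some $W_c$ has exactly two interpretations, one
uncut and one cut. The cut one exists because $\mathcal L_2$ is invariant
under $\pi^{-1}$.
\item If $acb$ is cut both as $a|cb$ and as $ac|b$, then $cb$ is a prefix and
$ac$ is a suffix of $W_c$. So the word is $c_q\,c\,c_1$. Conversely, this word
has both interpretations, by the same invariance.
\end{itemize}
Consequently, we list each $w$ exactly $i(w)-1$ times by listing, for every $c$,
\begin{equation}
\text{the letters }c_1,\ldots,c_q,c;\quad
\text{the two-letter factors of }W_c;\quad
\text{the word }c_q\,c\,c_1.
\label{list}
\end{equation}

Now fix $n$. For a word $w$ of total weight $v$, put $\ell_j(w)=\ell(T^jv)$.
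Replace each letter $a$ of $w$ by a segment of $\ell_j(a)$ positions. Let
$N_j(w)$ count the intervals of $n+1$ of these positions that meet both the
first and the last segment, and put $P_j=\sum_{w\in\mathcal L}N_j(w)$.
Then $P_0=\rho_{\bf x}(n+1)$. Subdividing the segment of $a$ according to
$\sigma(a)$ gives
$$P_{j+1}=\sum_{w\in\mathcal L}i(w)N_j(w).$$
With $\langle w\rangle=(\ell_j(w)-n)_+$, inclusion-exclusion gives
$$N_j(a)=\langle a\rangle,\quad
N_j(ab)=\langle ab\rangle-\langle a\rangle-\langle b\rangle,\quad
N_j(acb)=\langle acb\rangle-\langle ac\rangle-\langle cb\rangle+\langle c\rangle.$$
The sum of $N_j$ over the list (\ref{list}) is therefore
$\sum_{t=1}^{q-1}\langle c_tc_{t+1}\rangle+\langle c_qcc_1\rangle
-\sum_{t=1}^q\langle c_t\rangle$. Writing $E=\sum_cE_c$, we get
$$P_j-P_{j+1}=\sum_vE_v\,\big(\ell(T^jv)-n\big)_+ .$$

Put $\Lambda_j=\sum_{a\in\mathcal A}\ell_j(a)$. By (\ref{momE}) we have
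$\ell(T^jE)=\Lambda_j-\Lambda_{j+1}$. Since $t_+=t+(-t)_+$ and $\deg E=0$,
it follows that
$$(P_j-\Lambda_j)-(P_{j+1}-\Lambda_{j+1})=\sum_vE_v\,\big(n-\ell(T^jv)\big)_+ .$$
For large $j$ all segments are longer than $n$, and then
$P_j-\Lambda_j=n(|\mathcal L_2|-|\mathcal A|)$. Summing over $j$ and using
$\Lambda_0=\sum_c\beta_c$ proves the theorem.
\end{proof}

The walks of Section~\ref{sec-walks} leave an error $(1-T)\mu$. Because
$\mu\ge0$, a coding can turn its contribution into an affine function.

\begin{corollary}
Suppose that for each $c$ we have $E_c=D_c+(1-T)\mu_c$, where $\mu_c\ge0$ and
\begin{equation}
5\sum_{v\ne h}(\mu_c)_v\,\ell(v)\le\ell(T^{e_c-1}v_c).
\label{room}
\end{equation}
Then there is a uniformly recurrent $k$-automatic sequence whose complexity,
for all $n\ge1$, is
$$\sum_{c\in\mathcal B}\Big(\beta_c-\ell(\mu_c)+(\alpha_c+\deg\mu_c)\,n
+R_{D_c}(n)\Big).$$
\label{coding}
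\end{corollary}

\begin{proof}
For each $c$ and each $v\ne h$, reserve $(\mu_c)_v$ factors of the word
$\tau(c,e_c-1)$, each of the form $a\,u\,a'\,u'\,a''$, where $a,a',a''$ are
letters and $|u|=|u'|=\ell(v)$. By (\ref{room}) the reserved factors can be
chosen disjoint. In each of them, identify $u'$ with $u$ letter by letter.
This defines a coding ${\bf x}'$ of $\bf x$.

A factor of $\bf x$ that is not contained in one of the words $u,u'$ can be
recovered from its code, because each of its pieces in such a word is adjacent
to one of the letters $a,a',a''$. The remaining factors are identified in
pairs. So each reserved factor lowers $\rho_{\bf x}(n+1)$ by exactly
$(\ell(v)-n)_+$.

By (\ref{tele}), each copy of $[v]$ in $\mu_c$, with $v\ne h$, now contributes
$$(n-\ell(v))_+-(\ell(v)-n)_+=n-\ell(v).$$
Each copy of $[h]$ contributes $(n-1)_+$, which is $n-\ell(h)$ for $n\ge1$.
Thus $\rho_{{\bf x}'}(n+1)$ is given by the stated formula. The sequence of
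pairs $({\bf x}'[i],{\bf x}'[i+1])_{i\ge0}$ is uniformly recurrent and
$k$-automatic, and has $\rho_{{\bf x}'}(n+1)$ factors of each length $n\ge1$.
\end{proof}

\section{Sequences with prescribed complexity}
\label{sec-real}

We now choose the words $W_c$ so that one of them produces all the breakpoints
of $f$, while each of the others contributes only a multiple of $n$.

\begin{proof}[Proof of Theorem~\ref{main}, (c) $\Rightarrow$ (d)]
Write $f$ as in (\ref{fD}). Choose $g$ so that $D$ is supported on $V$, and let
$Y$ be as in Lemma~\ref{control}.

A {\it type\/} is a pair consisting of a weight $v\in V^\circ$ and an integer
height $\eta$, with $\eta$ and $\eta+p(v)$ both in $[-Y,Y]$. We write $h$ also
for the type $(h,0)$, and we add one extra type $h'$ with the same weight and
height. The type $h'$ will have delay $e+1$, and all other types will have
delay $e$, where $e$ is chosen in Step 2. A {\it pattern\/} for a type $\theta$
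is a sequence of types $\theta\,\theta_1\cdots\theta_q\,\theta$ satisfying the
height condition (iii). It has a formal sum $E$, defined by (\ref{Ec}).

\medskip\noindent{\it Step 1: an initial pattern.}
Let $\theta$ have weight $v=(\ell,p)$. We construct a pattern for $\theta$,
with interior weights $v_1,\ldots,v_q$, such that
\begin{itemize}
\item each $v_t+v_{t+1}$ lies in $V$, and $v_q+v+v_1$ lies in $V\cup TV$;
\item every type has a distinguished occurrence among
$\theta_2,\ldots,\theta_{q-1}$, no two of these being adjacent;
\item three consecutive undistinguished interior terms are $h,h,h'$.
\end{itemize}
If $|p|\ge2$, take $v_1=v_q=\bar v$. Then $v_q+v+v_1\in V$.
If $|p|\le1$, take $v_1=v_{q-1}=h$ and $v_q=(\ell',0)$, where
$1\le\ell'\le K$ and $\ell+1+\ell'\equiv p\pmod K$. Then
$v_q+v+v_1=T(\ell'',p)$ with $1\le\ell''<K^g$, and this lies in $TV$.
In between, use units to move from one height to another, and visit each type
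by placing it between two terms of weight $\bar u$, where $u$ is its weight.
These two terms stay between the initial and final heights of the visited
type. Finally, include $h,h,h'$ between two units at height $0$.

The sum $E$ of this pattern is balanced, since the height condition makes the
charge of $v+v_1+\cdots+v_q$ zero. Using $-[Tw]=-[w]+(1-T)[w]$ if necessary, we
can write $E=D_0+(1-T)\mu_0$, where $D_0$ is balanced and supported on $V$, and
$\mu_0\ge0$.

\medskip\noindent{\it Step 2: inserting walks.}
We may replace the first term of the run $h,h,h'$ by any walk $\omega$ from
Lemma~\ref{control}, read as a sequence of types other than $h'$, starting at
height $0$. The result is again a pattern containing the run $h,h,h'$, and $E$
increases by $\partial\omega$.

Let $(D_*,B)$ be either $(0,0)$ or $(D,1)$. First insert the walk given by
Lemma~\ref{control}(a) for $D_*-D_0$. Now $E=D_*+(1-T)\mu_1$, where $\mu_1\ge0$
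does not depend on $e$. Next insert a walk given by Lemma~\ref{control}(b), so
that $E=D_*+(1-T)\mu$, where $\mu\ge0$ and
\begin{equation}
\mom\mu=\sum_{0\le i<e_\theta}T^iv+\big(-B,\ \ell(D_*)+(K-1)B\big).
\label{target}
\end{equation}
Here $e_\theta$ is the delay of $\theta$. This requires a pair $(L,P)$ with
$P=O(e)$ and $L\ge(K-1)^{e-1}-O(1)$, so it is possible for large $e$.
Moreover $\sum_{w\ne h}\mu_w\ell(w)=O(e)$, so (\ref{room}) holds for large $e$.
Fix one $e$ that works for all types and for both choices of $(D_*,B)$.

The map $1-T$ sends the last vector in (\ref{target}) to
$(-\ell(D_*),0)=-\mom D_*$. Hence $\mom E=v-T^{e_\theta}v$, and so (ii) holds
by (\ref{momE}). The first coordinate of (\ref{target}) says that
$\beta_c-\ell(\mu)=B$ for a letter $c$ of type $\theta$. Thus, in
Corollary~\ref{coding}, a letter using this pattern contributes
$$B+\kappa n+R_{D_*}(n),$$
where $\kappa$ is a positive integer depending only on the pattern.

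We keep the following finite list of patterns:
\begin{itemize}
\item for each type, the {\it ordinary\/} pattern, with $(D_*,B)=(0,0)$;
\item for the type $h$, the {\it special\/} pattern, with $(D_*,B)=(D,1)$;
\item for the type $h'$, a {\it variant\/} of its ordinary pattern, in which
the run $h,h,h'$ is changed to $h,h',h'$.
\end{itemize}
Passing to the variant changes no weight, and replaces an adjacent pair $hh$ by
$h'h'$. So it increases $\kappa$ by $(e+1)-e=1$.

\medskip\noindent{\it Step 3: choosing the letters.}
Assign an integer {\it offset\/} to each position of each pattern in the list.
The two ends get offset $0$, and the distinguished positions get offset $1$.
Regard all other offsets as independent variables. Every difference of
consecutive offsets involves a variable, and that variable and its sign
identify the pattern and the position. So these differences are distinct
polynomials, and we can choose integer values making them all distinct.
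They remain distinct modulo every sufficiently large $N$.

Let $\mathcal B$ consist of the pairs $(\theta,a)$, where $\theta$ is a type
and $a\in\Zee/N\Zee$. Such a letter has the weight, height, and delay of
$\theta$. Give the special pattern to one letter of type $h$, the variant to
$m$ letters of type $h'$, where $0\le m\le N$, and the ordinary pattern to
every other letter. Form $W_{(\theta,a)}$ from the assigned pattern by
replacing each term $\theta'$, of offset $\lambda$, by $(\theta',a+\lambda)$.

A two-letter factor determines a difference of offsets, hence the pattern and
the position, and hence $a$. This proves (i). Conditions (ii) and (iii) were
checked above. The word $W_{(\theta,a)}$ contains $(\theta',a+1)$ for every
$\theta'$, and the delays are $e$ and $e+1$. This proves (iv).

Corollary~\ref{coding} now gives a uniformly recurrent $k$-automatic sequence
of complexity
$$1+(A_0N+A_1+m)\,n+R_D(n)$$
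for $n\ge1$, where the integers $A_0>0$ and $A_1$ do not depend on $N$ or $m$.
The formula also holds for $n=0$. For $N\ge A_0$, consecutive intervals
$[A_0N,\,A_0N+N]$ overlap. So every sufficiently large integer is of the form
$A_0N+A_1+m$, and (d) follows.
\end{proof}

As a first application, we get a converse to the theorem of \cite{GSS}: up to a
linear term, synchronization is all that distinguishes the complexities of
automatic sequences among those of arbitrary words.

\begin{corollary}
Let $\bf w$ be any infinite word over a finite alphabet. Then $\rho_{\bf w}$ is
$k$-synchronized if and only if $\rho_{\bf w}(n)+An$ is the subword complexity
of a $k$-automatic sequence for some integer $A$.
\end{corollary}

\begin{proof}
If $\rho_{\bf w}$ is $k$-synchronized, then it is $O(n)$. So it satisfies
Theorem~\ref{main}(b), by \cite{Cas96} and Theorem~\ref{var}. The other
direction follows from \cite{GSS}.
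\end{proof}

Next we describe the asymptotic behavior of $\rho_{\bf x}$. A continuous
function $F:(0,\infty)\to\mathbb R$ is a {\it $k$-profile\/} if $F(Kt)=KF(t)$
for some power $K>1$ of $k$, and $F$ is piecewise affine on $[1,K]$, with
integer slopes and finitely many breakpoints, all rational.

\begin{corollary}
If $\bf x$ is $k$-automatic, then $\rho_{\bf x}(n)=F(n)+O(1)$ for a $k$-profile
$F$. Conversely, for every $k$-profile $F$ and every sufficiently large integer
$A$, some uniformly recurrent $k$-automatic sequence has complexity
$F(n)+An+O(1)$.
\label{profile}
\end{corollary}

\begin{proof}
Given an admissible function $f$ as in (\ref{form}), put
\begin{equation}
F(t)=\alpha t+\sum_{j\in\Zee}\Big(\sum_i\varepsilon_i(t-a_iK^j)_+\Big).
\label{F}
\end{equation}
Since $\sum_i\varepsilon_i=0$, the series converges and defines a $k$-profile.
For large $n$, the terms with $j<0$ contribute a constant to $F(n)$. Since
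$\sum_i\varepsilon_ib_i=0$, the terms of index $j\ge0$ in $F(n)$ and $f(n)$
agree for all but boundedly many $j$, and the others differ by $O(1)$.
So $f(n)=F(n)+O(1)$.

Conversely, let $F$ be a $k$-profile. List its jumps of slope in $[1,K)$, with
repetition, as jumps $\varepsilon_i=\pm1$ at points $a_i$. Then
$\sum_i\varepsilon_i=0$, and (\ref{F}) holds for an integer $\alpha$.
Multiplying all the $a_i$ by a power of $K$ does not change (\ref{F}), so we
may assume that they have a common denominator $d$ prime to $k$. Replace $K$
by a power $K^m\equiv1\pmod{d(K-1)}$, and each $a_i$ by the numbers $a_iK^j$,
$0\le j<m$. For the new data, $(K-1)a_i$ and $\sum_i\varepsilon_ia_i$ are
integers. So we can choose $b_i\in-a_i+\Zee$ with $\sum_i\varepsilon_ib_i=0$.
After multiplying the $a_i$ by a further power of $K$, all the $a_iK^j+b_i$ are
positive integers. Now apply Theorem~\ref{main}.
\end{proof}

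\section{Binary sequences}

The sequence in Theorem~\ref{main}(d) necessarily uses $f(1)+A$ letters. If we
ignore small $n$, then two letters suffice.

\begin{theorem}
For every $k$-admissible $f$ there are integers $A,B$ and a binary
$k$-automatic sequence $\bf x$ such that $\rho_{\bf x}(n)=f(n)+An+B$ for all
sufficiently large $n$.
\end{theorem}

\begin{proof}
Write $f_1\sim f_2$ if $f_1-f_2$ is eventually affine. By (\ref{tele}), we have
$R_{(1-T)\mu}\sim0$. Replacing each $b_i$ by $b_i-1$ in the derivation of
(\ref{fD}) gives $f(n+1)\sim R_D(n)$ with $D$ balanced. Apply Lemma~\ref{walk},
with $g$ large, to $D-\partial(h,Th)$, and append $Th$ to the resulting walk.
We get a walk $\omega=(v_0,\ldots,v_r)$ with $v_r=Tv_0$ and
$\partial\omega=D+(1-T)\mu$. By (\ref{bd}), the sum $v_0+\cdots+v_{r-1}$ has
charge $0$.

Let $q$ be a large power of $K$. For $j\ge0$ and $0\le t<r$, put
$L_{jr+t}=\ell(T^{j+j_0}v_t)$. Here $j_0$ is so large that $L_i\ge2q$ for all
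$i$, and $L_i\bmod q$ depends only on $i\bmod r$. Choose pairwise nonconjugate
primitive binary words $u_i$ of length $q$, indexed by $i\bmod2r$, such that
$u_i$ has the letter $i\bmod2$ at the positions $-1$, $0$, $L_i-1$, and $L_i$,
taken modulo $q$. This is possible because $2^{q-4}-q2^{q/2}>2rq$. Let the
$i$'th {\it block\/} be the prefix of length $L_i$ of $u_iu_iu_i\cdots$, and let
$\bf x$ be the concatenation of the blocks.

The sum $\sum_{t<r}L_{jr+t}$ is a constant multiple of $K^j$. So for
$0\le t<2r$, block $2rj+t$ starts at $a_tK^{2j}+b_t$ for some rationals
$a_t,b_t$. Hence $\bf x$ is first-order definable from addition and the set of
powers of $K^2$, and so it is $k$-automatic.

By the choice of the four letters, the period $q$ of a block extends neither to
the preceding letter nor to the following one. So a factor with period $q$ and
length at least $2q$ lies in a single block. It follows that a factor of length
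$n+1\ge4q$ determines its division into blocks, and their indices modulo $2r$.
There are $2rq$ such factors within a single block, and $2rn$ that meet exactly
two blocks. A factor meeting at least three blocks occurs only once, since
$i\bmod2r$ and $L_i$ determine $i$. Of these factors,
$(n-L_i)_+-(n-L_{i-1}-L_i)_+$ start in block $i-1$. Summing over $i\ge1$ gives
$$\rho_{\bf x}(n+1)=2rq+2rn+R_{T^{j_0}\partial\omega}(n)\sim R_D(n)\sim f(n+1),$$
as required.
\end{proof}

\section{The linear term}

One may ask whether Theorem~\ref{main} remains true with $A=0$, at least for
functions that are complexities of infinite words. It does not. The function
$n+1$ is $k$-admissible, but the words with this complexity are the Sturmian
words. Their letter frequencies are irrational, whereas a letter frequency in
an automatic sequence is rational whenever it exists \cite{Cobham}.

We have not determined the least $A$ that works for a given $f$, and our
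construction gives a very large one. The last theorem shows that no lower bound
on the slopes of $f$, independent of $f$, can replace the linear term.

\begin{theorem}
For every integer $A\ge0$ there is a $k$-admissible function, with all first
differences in $\{A,A+1\}$, that is not the subword complexity of any infinite
word.
\end{theorem}

\begin{proof}
For $r\ge1$, consider the admissible function
$$f(n)=1+An+\sum_{r\le i<2r}\ \sum_{j\ge0}
\Big((n-2ik^j)_+-(n-(2i+1)k^j)_+\Big).$$
The intervals $[2ik^j,(2i+1)k^j)$ are disjoint, so the first differences lie in
$\{A,A+1\}$. But $|\Delta^2f(m)|=1$ for $2r<m<4r$. For large $r$, this exceeds
the bound of Theorem~\ref{var} with $C=A+1$ and $n=2r$.
\end{proof}

\end{document}
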